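\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\EX}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Improved Guarantees for Sequential Contracts under a Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal offers contracts to agents one at a time, and her payments must stay within a fixed budget on every realization. Feldman, Gkatzelis, Rosner and Talgam-Cohen showed how to obtain about $\frac1{16}$ of the optimal adaptive value in polynomial time when the number of actions or the number of outcomes is constant. We raise this guarantee to $\frac12-\eps$ in both regimes, using a deterministic algorithm.

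We also determine for which numbers of outcomes an approximation scheme exists. With two outcomes, we give a polynomial-time $(1-\eps)$-approximation for any number of agents and actions, without relaxing the budget. With three outcomes, every ratio above $\frac{10}{11}$ is NP-hard, even with seven actions per agent. Moreover, any ratio above $\frac12$ for three outcomes would improve on the best known algorithms for weighted job interval selection.
\end{abstract}

\section{Introduction}

An organization that buys annotations or field reports from independent workers sees what they deliver, but not how hard they tried. It can encourage effort by rewarding good results. Its spending is then random, while its budget must cover every promise it makes. Approaching workers one at a time eases this tension, since a bonus that one worker fails to earn can be promised to the next.

Feldman, Gkatzelis, Rosner and Talgam-Cohen~\cite{FGRT} recently formalized this problem for $n$ agents, each with $\ell$ actions and $m$ outcomes. Their main theorem gives a $\frac1{16(1+\eps)}$-approximation to the optimal adaptive policy for constant $\ell$, and a $\frac1{16}$-approximation for constant $m$. They also rule out a constant factor when $n$, $\ell$ and $m$ are all unrestricted. In the two regimes of their main theorem, however, only exact optimization was known to be hard. The best achievable ratio could thus lie anywhere between about $\frac1{16}$ and $1-\eps$.

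\subsection{Our Contributions}

We narrow this range from both sides, and close it for two outcomes. Figure~\ref{fig:summary} summarizes the results. We begin with the full setting of the earlier theorem.

\medskip
\noindent\textbf{Theorem} (see Theorem~\ref{thm:main}).
For every fixed $\eps>0$, a $(\frac12-\eps)$-approximation can be computed in deterministic polynomial time whenever $\ell$ or $m$ is constant.
\medskip

The algorithm sweeps the budget upward from zero and builds a list of offers, which the principal later reads backward. The length of the list gives both a lower bound on her value and an upper bound on the optimum. Unlike in~\cite{FGRT}, an agent may be listed with several contracts, of which at most one is offered.

It is natural to ask whether $\frac12-\eps$ can be replaced by $1-\eps$. The answer depends on the number of outcomes, and changes between two and three.

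\medskip
\noindent\textbf{Theorem} (see Theorem~\ref{thm:ptas}).
For $m=2$, there is a polynomial-time approximation scheme (PTAS), for arbitrarily many agents and actions.

\medskip
\noindent\textbf{Theorem} (see Theorem~\ref{thm:hard}).
For $m=3$ and $\ell=7$, approximation within any constant factor above $\frac{10}{11}$ is NP-hard. For $m=3$ and $\ell=5$, there is no PTAS unless $P=NP$.
\medskip

We do not determine the optimal constant for $m\ge3$, and the existence of a PTAS for $\ell\in\{2,3,4\}$ remains open. Corollary~\ref{cor:dichotomy} identifies an obstacle to further progress: beating $\frac12$ for $m=3$ requires beating $\frac12$ for weighted job interval selection.

\begin{figure}[h]
\centering
\begin{tabular}{l||c|c|l}
 & Ratio in \cite{FGRT} & New ratio & New hardness\\ \hline\hline
$m=2$ & $\frac1{16}$ & $1-\eps$ & \\[2pt] \hline
constant $m\ge3$ & $\frac1{16}$ & $\frac12-\eps$ & $\frac{10}{11}+\eps$\\[2pt] \hline
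constant $\ell$ & $\frac1{16(1+\eps)}$ & $\frac12-\eps$ & $\frac{10}{11}+\eps$ for $\ell\ge7$; no PTAS for $\ell\ge5$
\end{tabular}
\caption{Polynomial-time guarantees for an arbitrary number of agents.}
\label{fig:summary}
\end{figure}

\subsection{Related Work}

\emph{Sequential Contracting.}
The model is due to~\cite{FGRT}. Our search for a single contract (Lemma~\ref{lem:oracle}) adapts a technique from their Lemma~3.3 and Theorem~3.7: guess the most costly outcomes, and round a basic solution of a linear program on the others. In the related model of~\cite{BBCEPT}, effort affects processing times, which consume the capacity in place of payments.

\emph{Stochastic Knapsack.}
Stochastic knapsack was introduced in~\cite{DGV}, and its version with correlated sizes and rewards was studied in~\cite{GKMR}; see~\cite{BT} for a recent account. Closest to our first result is the $(\frac12-\eps)$-approximation of Ma~\cite{Ma}, which also allows a choice of actions. It rounds a time-indexed linear program, and requires a unary budget and explicitly listed actions. Here the budget is given in binary and the contracts form a continuum. Our PTAS uses the block-adaptive policies and signatures of~\cite{BGK,LY,FLX}. The knapsack schemes in those papers enlarge the capacity by a factor of $1+\eps$, which our model forbids. Lemmas~\ref{lem:few} and~\ref{lem:small} let us avoid this.

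\emph{Interval Selection.}
Our list algorithm is a stochastic extension of the local-ratio algorithms of Bar-Noy et al.~\cite{BBFNS} and Berman and DasGupta~\cite{BD}, which obtain $\frac12$ for weighted job interval selection. To our knowledge, this is still the best ratio for that problem. The improvements in~\cite{COR,AGTW,TX} concern unweighted jobs. Our derivation of the constant $\frac{10}{11}$ follows the argument of Chakrabarty and Goel~\cite{CG} for generalized assignment.

\section{Model and Preliminaries}

We use the additive model of~\cite{FGRT}. Action $a\in[\ell]$ costs agent $i$ an amount $c^i_a\ge0$, and produces outcome $o_j$ with probability $p^i_{a,j}$, independently of other agents. This outcome is worth $r^i_j$ to the principal, and we write $v^i_a=\sum_jp^i_{a,j}r^i_j$. Each agent takes a zero-cost action $a^0_i$ when offered nothing, and values are normalized so that $v^i_{a^0_i}=0$. All inputs are rationals written in binary.

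\emph{Contracts and Incentives.}
A contract $t\in\mathbb R^m_{\ge0}$ pays $t_j$ on outcome $o_j$. It \emph{incentivizes} action $a$ of agent $i$ if
\begin{equation}\label{eq:ic}
\sum_j(p^i_{a,j}-p^i_{a',j})t_j\ge c^i_a-c^i_{a'}\qquad\text{for all }a'\ne a.
\end{equation}
Ties favor the principal, so she may name any action that her contract incentivizes. We call such a triple $e=(i,a,t)$ an \emph{offer}, and denote its agent by $i_e$ and its value $v^i_a$ by $v_e$. The offer is \emph{affordable} at budget $b$ if $\max_jt_j\le b$.

\emph{The Principal's Problem.}
The initial budget is scaled to $1$. A policy adaptively makes offers to distinct agents, each affordable at the budget then remaining. Its value is the expected sum of $v_e$ over its offers, and $OPT$ is the optimal value. An $\alpha$-approximation returns a policy of value at least $\alpha\,OPT$ whose next offer is computable in polynomial time. All our algorithms and the policies they return are deterministic.

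In the analysis, a policy may \emph{simulate} an offer: it draws the outcome itself, and continues as if the payment had been made. Such randomization does not increase the optimum, since the coins can be fixed. Simulation shows that extra budget never hurts, and that offers with $v_e\le0$ can be omitted.

Let $v_{\max}$ be the largest value of an offer affordable at budget $1$. It can be found with $n\ell$ linear programs, and $v_{\max}\le OPT\le nv_{\max}$. We assume $v_{\max}>0$, as otherwise there is nothing to do.

\section{Approximating the Optimal Adaptive Policy}

Section~\ref{sec:main} proves the general guarantee. Section~\ref{sec:two} gives the approximation scheme for two outcomes, and Section~\ref{sec:hard} shows that it cannot be extended to three.

\subsection{Our Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
For every fixed $\eps\in(0,\frac12)$, there is a deterministic polynomial-time $(\frac12-\eps)$-approximation to the optimal adaptive policy if $\ell=O(1)$ or $m=O(1)$. In the latter case, the running time is also polynomial in $\frac1\eps$.
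\end{theorem}

Let $\delta=\eps v_{\max}/n$. A \emph{list} consists of entries $(e_1,b_1),\dots,(e_K,b_K)$, where $0=b_0\le b_1\le\dots\le b_K\le1$ and offer $e_k$ is affordable at $b_k$. Its first $k$ entries define a price for each agent and a price for budget:
\[
y^k_i=\delta\,|\{h\in[k]:i_{e_h}=i\}|,\qquad \phi_k(b)=\delta\,|\{h\in[k]:b_h\le b\}|.
\]
For an offer $e=(i,a,t)$ affordable at $b$, the expected price of the budget it consumes is
\[
C_k(e,b)=\sum_jp^i_{a,j}\big(\phi_k(b)-\phi_k(b-t_j)\big).
\]
Given a list of length $k$, the pair $(e,b)$ is \emph{admissible} if $b_k\le b\le1$, the offer is affordable at $b$, and
\begin{equation}\label{eq:adm}
v_e\ge\delta+y^k_{i_e}+C_k(e,b).
\end{equation}
It is \emph{strongly admissible} if this remains true with $(1+\eps)C_k(e,b)$ in place of $C_k(e,b)$.

The algorithm starts with the empty list and repeatedly appends an admissible pair of nearly minimum budget, in the sense of Lemma~\ref{lem:oracle} below. The resulting \emph{list policy} scans $k=K,K-1,\dots,1$. It makes offer $e_k$ if that agent has not been approached and the remaining budget is at least $b_k$. This policy is feasible by construction.

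\begin{lemma}\label{lem:lower}
If every entry was admissible when appended, the list policy has value at least $K\delta$.
\end{lemma}
\begin{proof}
Call an entry \emph{live} if it has not been scanned, its agent has not been approached, and its budget is at most the remaining budget. Initially all $K$ entries are live, and at the end none is. Skipping an entry does not change the set of live entries.

Suppose the policy makes offer $e_k=(i,a,t)$ and outcome $o_j$ occurs. At least $b_k-t_j$ of the budget remains. An entry that ceases to be live is therefore entry $k$ itself, an earlier entry of agent $i$, or an earlier entry $h$ with $b_k-t_j<b_h\le b_k$. In expectation, $\delta$ times the number of live entries thus drops by at most $\delta+y^{k-1}_i+C_{k-1}(e_k,b_k)$. By~\eqref{eq:adm}, this is at most $v_{e_k}$. Summing over the offers made proves the lemma.
\end{proof}

In particular, the list never has more than $OPT/\delta\le n^2/\eps$ entries. We next show how to extend it.

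\begin{lemma}\label{lem:oracle}
Suppose $\ell=O(1)$ or $m=O(1)$. Given a list, one can in polynomial time either correctly report that no pair is strongly admissible, or find an admissible pair $(e,b)$ such that $b\le b'$ for every strongly admissible pair $(e',b')$.
\end{lemma}
\begin{proof}
Let the list have length $k$. We treat each agent $i$ and action $a$ separately, and return the pair of smallest budget found. Put $\gamma=v^i_a-\delta-y^k_i$, and assume $\gamma\ge0$, since otherwise no pair is admissible for $(i,a)$.

A \emph{level vector} is a vector $\mathbf h\in\{0,\dots,k\}^m$. It represents the requirement that at least $b_{h_j}$ of the budget remain after outcome $o_j$. Define $w_{j,h}=p^i_{a,j}(k-h)\delta$ and $w(\mathbf h)=\sum_jw_{j,h_j}$. Let $LP(\mathbf h)$ be the following program in the variables $b$ and $t\ge0$:
\[
\min\ b\quad\text{s.t.}\quad \eqref{eq:ic},\qquad b_k\le b\le1,\qquad t_j+b_{h_j}\le b\ \ \forall j.
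\]
For $b\ge b_k$ we have $\phi_k(b)=k\delta$, and $\phi_k(b_h)\ge h\delta$ for every $h$. Hence, if $w(\mathbf h)\le\gamma$, every feasible solution of $LP(\mathbf h)$ gives an admissible pair. Conversely, let $((i,a,t'),b')$ be strongly admissible, and set $h'_j=\phi_k(b'-t'_j)/\delta$. Then $(t',b')$ is feasible for $LP(\mathbf h')$, and $w(\mathbf h')\le\gamma/(1+\eps)$.

\paragraph{Constant number of outcomes.}
We solve $LP(\mathbf h)$ for each of the at most $(k+1)^m$ vectors with $w(\mathbf h)\le\gamma$.

\paragraph{Constant number of actions.}
Let $q=\lceil\ell/\eps\rceil$. We may assume $m>q$, by the preceding case. Guess the set $H$ of $q$ outcomes with the largest $w_{j,h'_j}$, together with their levels $h'_j$. There are at most $(m(k+1))^q$ guesses. Let $\omega$ be the smallest of these $q$ costs. The correct guess has $q\omega\le\gamma/(1+\eps)$, and we discard guesses violating this inequality.

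For $j\in H$, allow only the guessed level. For $j\notin H$, allow every level $h$ with $w_{j,h}\le\omega$. With a variable $x_{j,h}\ge0$ for each allowed level, minimize $b\in[b_k,1]$ subject to $t\ge0$, \eqref{eq:ic}, and
\[
\sum_hx_{j,h}=1\ \ \forall j,\qquad t_j+\sum_hb_hx_{j,h}\le b\ \ \forall j,\qquad \sum_{j,h}w_{j,h}x_{j,h}\le\frac{\gamma}{1+\eps}.
\]
If this program is feasible, let $b^*$ be its optimum. For the correct guess, $b^*\le b'$.

Now fix $b=b^*$ and substitute
\[
x_{j,h}=z^0_{j,h}+z^1_{j,h},\qquad t_j=\sum_h(b^*-b_h)z^1_{j,h},\qquad z\ge0.
\]
The resulting system in $z$ is feasible: since $0\le t_j\le\sum_h(b^*-b_h)x_{j,h}$, we can split all the $x_{j,h}$ of outcome $j$ in a suitable common proportion. The bounds on $t_j$ now hold automatically, leaving $m$ equations and $\ell$ inequalities besides $z\ge0$. A basic feasible solution therefore has at most $m+\ell$ positive variables. Every outcome needs one, so at most $\ell$ outcomes use more than one level.

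Let $h_j$ be the lowest level used by outcome $j$. Then $t_j\le b^*-b_{h_j}$, so $LP(\mathbf h)$ has optimum at most $b^*$. Passing to $h_j$ raises the cost of at most $\ell$ outcomes, each by at most $\omega$. Thus $w(\mathbf h)\le\frac{\gamma}{1+\eps}+\ell\omega\le\gamma$, and we solve $LP(\mathbf h)$.

In both cases, the pair returned is an optimal vertex of some $LP(\mathbf h)$.
\end{proof}

The algorithm stops when Lemma~\ref{lem:oracle} reports that no pair is strongly admissible. The final list then bounds the optimum.

\begin{lemma}\label{lem:upper}
The final list satisfies $OPT\le(2+\eps)K\delta+n\delta$.
\end{lemma}
\begin{proof}
Let $e$ be any offer affordable at a budget $b\le1$, and let $k$ be the number of entries with budget at most $b$. The pair $(e,b)$ is not strongly admissible for the first $k$ entries, since otherwise the algorithm would have appended an entry with $b_{k+1}\le b$. As $\phi_k=\phi_K$ on $[0,b]$ and $y^k_i\le y^K_i$, it follows that
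\[
v_e\le\delta+y^K_{i_e}+(1+\eps)C_K(e,b).
\]
Sum this inequality over the offers of any policy, with $b$ the budget remaining at each offer. Each agent is approached at most once, so the terms $\delta+y^K_{i_e}$ total at most $n\delta+K\delta$. The term $C_K(e,b)$ is the expected drop in $\phi_K$ caused by the offer. These terms telescope in expectation to at most $\phi_K(1)=K\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n\delta\le\eps\,OPT$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} show that the list policy has value at least
\begin{equation}\label{eq:final}
K\delta\ge\frac{1-\eps}{2+\eps}\,OPT\ge\Big(\frac12-\eps\Big)OPT.
\end{equation}
There are at most $n^2/\eps+1$ calls to Lemma~\ref{lem:oracle}, and it remains to bound the encoding length of the entries. Earlier budgets appear in $LP(\mathbf h)$ only on the right-hand side. By Cramer's rule, each new entry multiplies the common denominator of the list by an integer whose length is polynomial in the original input. All budgets and payments lie in $[0,1]$, so their lengths remain polynomial.
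\end{proof}

\subsection{Two Outcomes}\label{sec:two}

\begin{theorem}\label{thm:ptas}
For $m=2$ and every fixed $\eps>0$, there is a deterministic polynomial-time $(1-\eps)$-approximation to the optimal adaptive policy.
\end{theorem}

The proof has three steps. We first postpone all but a constant number of payments to a final phase, in which payments are small. We then compress the first phase into a tree of constant size. Finally, we find such a tree by dynamic programming.

Assume $\eps\le\frac1{20}$ and that $\frac1\eps$ is an integer. We will obtain the ratio $1-99\eps$, which suffices. Running Theorem~\ref{thm:main} with accuracy $\frac1{10}$ and using~\eqref{eq:final}, we can rescale the values so that $\frac13\le OPT\le1$.

Label each agent's outcomes so that $r^i_2\ge r^i_1$. An action of positive value makes $o_2$ more likely than $a^0_i$ does, so~\eqref{eq:ic} forces $t_2\ge t_1$. Subtracting $t_1$ from both payments preserves incentives. It thus suffices to keep one offer $e$ for each action of positive value that can be incentivized within the budget: the offer that pays the least sufficient amount $t_e\le1$ on $o_2$, and nothing on $o_1$. We say that $e$ is \emph{paid} if $o_2$ occurs, and let $p_e$ be the probability of this event. For offers $e,f$ to the same agent, adding their incentive constraints gives $(p_f-p_e)(t_f-t_e)\ge0$. Hence
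\begin{equation}\label{eq:chain}
t_f<t_e\ \Longrightarrow\ p_f\le p_e.
\end{equation}
For a set $A$ of offers, write $v(A)=\sum_{e\in A}v_e$, $p(A)=\sum_{e\in A}p_e$ and $\mu(A)=\sum_{e\in A}p_et_e$.

\subsubsection{Postponing Small Payments}

A \emph{batch} for budget $b$ is a set $A$ of offers to distinct agents, with $t_e\le\eps^3b$ for all $e\in A$ and $\mu(A)\le(1+2\eps)b$. A \emph{loose batch} may have $\mu(A)\le(1+3\eps)b$.

\begin{lemma}\label{lem:batch}
Given a loose batch $A$ for $b$, one can obtain value $(1-6\eps)v(A)$ with budget $b$.
\end{lemma}
\begin{proof}
The case $b=0$ is trivial. Otherwise, sort $A$ by decreasing $v_e/(p_et_e)$, and let $A'$ be the longest prefix with $\mu(A')\le(1-2\eps)b$. Then $v(A')\ge\frac{1-2\eps-\eps^3}{1+3\eps}v(A)\ge(1-5\eps)v(A)$. Make the offers of $A'$ in order, skipping unaffordable ones. The total payment that all of $A'$ would incur has mean at most $(1-2\eps)b$ and variance at most $\eps^3b^2$. By Chebyshev's inequality, it is at most $(1-\eps)b$ with probability at least $1-\eps$, and then no offer is skipped.
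\end{proof}

Let $\Phi(S,b)$ be the largest value of a batch for $b$ using agents from $S$. A \emph{$k$-policy} makes affordable offers adaptively. It may stop at any time, and must stop once $k$ offers have been paid. In addition to the value of its offers, it is credited with $\Phi(S,b)$, where $S$ and $b$ are the agents and budget left when it stops.

Let $V_k(S,b)$ be the optimal expected credit of a $k$-policy starting from $(S,b)$. This is monotone in $S$ and $b$, and $V_0=\Phi$. By Lemma~\ref{lem:batch}, $V_k(S,b)\le\frac1{1-6\eps}\le2$ for $b\le1$.

\begin{lemma}\label{lem:few}
For $\kappa=\eps^{-7}$, we have $V_\kappa([n],1)\ge OPT-15\eps$.
\end{lemma}
\begin{proof}
\emph{Choosing thresholds.}
Define the nondecreasing, right-continuous step functions
\[
g_i(\tau)=\max\big(\{0\}\cup\{v_e-9p_et_e: i_e=i,\ t_e\le\tau\}\big),\qquad g(\tau)=\sum_ig_i(\tau).
\]
We claim that $g(\frac12)\le2$. List offers attaining the positive terms $g_i(\frac12)$. Let $A$ be the shortest prefix with $\mu(A)>\frac14$, or the whole list if there is none. Make the offers of $A$ in order whenever affordable. By Markov's inequality, each is affordable with probability at least $\frac12$, so $v(A)\le2\,OPT\le2$. Since $v(A)\ge9\mu(A)$, we get $\mu(A)<\frac14$. Thus $A$ is the whole list, proving the claim.

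Put $H=\eps^{-4}$, $\theta=\eps^5$ and $\tau_0=0$. Let $\tau_{j+1}$ be the smallest $\tau\le\theta$ with $g(\tau)>g(\tau_j)+\eps$, or $\theta$ if there is none. Stop upon reaching $\tau_J=\theta$. Then $J\le3/\eps$, and
\begin{equation}\label{eq:flat}
g(\tau)\le g(\tau_j)+\eps\qquad\text{for }\tau<\tau_{j+1}.
\end{equation}

\emph{The $\kappa$-policy.}
Call an offer \emph{rich} if $v_e\ge\eps^6p_e$, and \emph{poor} otherwise. In an optimal policy, the expected number of paid rich offers is at most $\eps^{-6}$. Truncate that policy as soon as $\kappa$ rich offers have been paid. This happens with probability at most $\eps$, and so loses value at most $\eps$.

Our $\kappa$-policy follows the truncated policy, making its rich offers and simulating its poor ones. Let $L$ be the set of simulated offers and $X$ the total simulated payment. At the end, the agents of $L$ are still available and at least $X$ of the budget remains. It suffices to find a batch for $X$, using these agents, whose expected value is at least $\EX[v(L)]-14\eps$.

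\emph{Concentration.}
Let $M_j=\sum_{e\in L}p_e\min\{t_e,\tau_j\}$. Let $\mathcal E$ be the event that $X\ge(1-\eps)M_j$ for every $j$ with $M_j\ge H\tau_j$. For $s\in[0,1]$ and a Bernoulli variable $Y$ of mean $p$, we have $\EX[e^{-\eps sY}]\le e^{-(\eps-\eps^2/2)ps}$. Applying this to each simulated offer in turn, with $s=\min\{t_e,\tau_j\}/\tau_j$, gives
\[
\EX\Big[\exp\Big(\frac{(\eps-\eps^2/2)M_j-\eps X}{\tau_j}\Big)\Big]\le1\qquad\text{for }j\ge1.
\]
If index $j$ violates $\mathcal E$, the exponent exceeds $\eps^2H/2$. Index $0$ never does so. Hence $\Pr[\neg\mathcal E]\le Je^{-1/(2\eps^2)}\le\eps^2$.

From any history, the expected value of the current and future offers is at most $1$. Expanding the square therefore gives $\EX[v(L)^2]\le2\EX[v(L)]\le2$. By the Cauchy--Schwarz inequality, using the empty batch when $\mathcal E$ fails loses at most $2\eps$.

\emph{The batch.}
Suppose $\mathcal E$ holds, and let $j$ be the largest index with $M_j\ge H\tau_j$; index $0$ qualifies. Form a set $A$ from $L$ as follows.
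\begin{itemize}
\item Keep each offer with $t_e\le\tau_j$.
\item If $j<J$, replace each offer with $\tau_j<t_e<\tau_{j+1}$ by an offer attaining $g_{i_e}(\tau_j)$, or delete it if this term is zero.
\item Delete all other offers.
\end{itemize}
By~\eqref{eq:chain}, $\mu(A)\le M_j\le(1+2\eps)X$. Every payment in $A$ is at most $\tau_j\le M_j/H\le\eps^3X$. Thus $A$ is a batch for $X$.

If $j=J$, every deleted offer is poor and has $t_e>\theta$, so $v_e\le\eps p_et_e$. The loss is at most $\eps\mu(L)$, and $\EX[\mu(L)]=\EX[X]\le1$.

If $j<J$, then $M_{j+1}<H\tau_{j+1}\le\eps$. The offers with $t_e\ge\tau_{j+1}$ have $\sum p_e<H$, so their value is at most $\eps^6H\le\eps$. The offers in the second item have $\sum p_et_e\le M_{j+1}<\eps$. If $\tau$ is their largest payment, each loses at most $g_{i_e}(\tau)-g_{i_e}(\tau_j)+9p_et_e$. By~\eqref{eq:flat}, together they lose at most $10\eps$.

The total expected loss is at most $2\eps+\eps+11\eps=14\eps$, as required.
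\end{proof}

\subsubsection{Plans of Constant Size}

Put $\zeta=\eps/\kappa$. A \emph{plan} is a rooted binary tree in which every node $u$ has a budget $b_u\le1$ and a set $A_u$ of offers, subject to the following rules.
\begin{itemize}
\item An internal node has a threshold $\tau_u\le b_u$, equal to the payment of some offer in the instance. Its children $u^+$ and $u^-$ have budgets $b_u-\tau_u$ and $b_u$. Every $e\in A_u$ has $t_e\le\tau_u$, and either $|A_u|=1$ or $p(A_u)\le\zeta$.
\item At a leaf, $A_u$ is a batch for $b_u$.
\item Along each root-to-leaf path, all offers go to distinct agents.
\end{itemize}
A \emph{loose plan} may use $2\zeta$ in place of $\zeta$, and loose batches at its leaves. The \emph{rank} of a plan is the largest number of $+$ edges on a root-to-leaf path. Its \emph{nominal value} is the value of $F$ at the root, where $F(u)=v(A_u)$ at a leaf, and otherwise
\[
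F(u)=v(A_u)+p(A_u)F(u^+)+(1-p(A_u))F(u^-).
\]

\begin{lemma}\label{lem:run}
A loose plan of rank at most $\kappa$ yields a feasible policy whose value is at least $1-8\eps$ times the nominal value. In particular, $F(u)\le2$ at every node.
\end{lemma}
\begin{proof}
At an internal node, make the offers of $A_u$ one by one. Move to $u^+$ as soon as one is paid, and to $u^-$ if none is. At a leaf, apply Lemma~\ref{lem:batch}. On reaching $u$, the remaining budget is at least $b_u$, so this policy is feasible.

At an internal node, each offer is reached with probability at least $1-2\zeta$. The policy therefore collects at least $(1-2\zeta)v(A_u)$ there, and moves to $u^+$ with probability at least $(1-2\zeta)p(A_u)$. It moves to $u^-$ with probability at least $1-p(A_u)$. By induction, a subtree of rank at most $k$ yields at least $(1-6\eps)(1-2\zeta)^kF(u)$. For $k\le\kappa$, this is at least $(1-8\eps)F(u)$. The last assertion follows from $OPT\le1$.
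\end{proof}

Grouping several offers in one node has a cost. After one of them is paid, the other agents of that node become unavailable, although the optimal continuation may need them. The following observation bounds this cost.

\begin{observation}\label{obs:remove}
For every $k,S,b$ there are numbers $\chi_i\ge0$, summing to $V_k(S,b)$, such that for every set $Z$ of agents, $V_k(S\setminus Z,b)\ge V_k(S,b)-\sum_{i\in Z}\chi_i$.
\end{observation}
\begin{proof}
Let $\chi_i$ be the expected credit that an optimal $k$-policy obtains from agent $i$, including its final batch. Follow this policy, simulating its offers to $Z$ and deleting $Z$ from the final batch.
\end{proof}

\begin{lemma}\label{lem:small}
For each $k\le\kappa$ there is a number $N_k$, depending only on $\eps$ and $k$, with the following property. For every $S$ and $b\le1$, there is a plan using agents from $S$, with root budget $b$, rank at most $k$, at most $N_k$ nodes, and nominal value at least $V_k(S,b)-9k\zeta$.
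\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, a single leaf suffices. For $k\ge1$, take an optimal deterministic $k$-policy, and let $e_1,\dots,e_R$ be the offers it makes while none is paid. Write $t_h,p_h,v_h$ for the parameters of $e_h$, and $S_h$ for the agents left after it, with $S_0=S$. Put
\[
q_h=\prod_{h'<h}(1-p_{h'}),\qquad u_h=V_{k-1}(S_h,b-t_h)\le2.
\]
Stop the sequence before the first offer with $q_h<\zeta$, if there is one, and redefine $R$ accordingly. This loses at most $2\zeta$, so
\begin{equation}\label{eq:path}
\sum_{h\le R}q_h(v_h+p_hu_h)+q_{R+1}\Phi(S_R,b)\ge V_k(S,b)-2\zeta.
\end{equation}
Give index $h$ the \emph{length} $\lambda_h=v_h+p_h$. Since $\sum_hq_hv_h\le2$ and $\sum_hq_hp_h\le1$, the total length $\Lambda$ is at most $3/\zeta$. For $h<h'$, let $d(h,h')=\lambda_{h+1}+\dots+\lambda_{h'}$.

\emph{Choosing a scale.}
Let $\chi^h$ be the vector given by Observation~\ref{obs:remove} for $V_{k-1}(S_h,b-t_h)$. Call $h$ \emph{bad} for an integer $s$ if the agents of the offers $e_{h'}$ with $\zeta^{4(s+1)}<d(h,h')\le\zeta^{4s}$ have total $\chi^h$-weight above $\zeta$. These ranges are disjoint, so each $h$ is bad for at most $2/\zeta$ values of $s$. By averaging, there is an $s\in\{1,\dots,6/\zeta^3\}$ for which the bad indices have total length at most $\zeta$. Fix it, and put $\sigma=\zeta^{4s}$.

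\emph{Forming the nodes.}
Greedily cut $1,\dots,R$ into consecutive \emph{windows}, each a single index or of total length at most $\sigma$. Two consecutive windows have total length above $\sigma$, so there are at most $7/(\zeta\sigma)$ windows. Within each window, group the indices that are not bad by the value of $\lfloor u_h/\zeta\rfloor$. There are at most $21/(\zeta^2\sigma)$ groups overall. In each group, choose a \emph{leader} $h^*$ with the largest payment.

Delete all bad indices. For each leader $h^*$, also delete every $h'>h^*$ with $d(h^*,h')\le\zeta^4\sigma$. A leader keeps its role even if it is deleted. The deleted length is at most $\zeta+21\zeta^2\le2\zeta$.

The surviving offers of each group, if any, form one internal node with threshold $t_{h^*}$. Such a node has a single offer, or has $p(A)\le\sigma\le\zeta$. Join these nodes by $-$ edges in the order of their windows, and end this path with a leaf attaining $\Phi(S_R,b)$.

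Consider a node with leader $h^*$. The agents not used at this node or its ancestors include all of $S_{h^*}$, except possibly agents of surviving indices $h'>h^*$ in the same window. Those indices satisfy $\zeta^4\sigma<d(h^*,h')\le\sigma$. Since $h^*$ is not bad, removing their agents costs at most $\zeta$. By induction, we can attach as the $+$ child a plan of rank at most $k-1$ whose nominal value is at least
\[
u_{h^*}-\zeta-9(k-1)\zeta\ \ge\ u_h-2\zeta-9(k-1)\zeta
\]
for every $h$ in the group. The size of the resulting plan is bounded in terms of $\eps$ and $N_{k-1}$.

\emph{The nominal value.}
For a node $A$ on the path, let $Q_A$ be the product of $1-p(A')$ over the preceding nodes $A'$. Define $Q_{\rm end}$ likewise for the final leaf. Since $\sum_AQ_Ap(A)\le1$, the nominal value is at least
\begin{equation}\label{eq:nominal}
\sum_AQ_A\sum_{e_h\in A}(v_h+p_hu_h)+Q_{\rm end}\Phi(S_R,b)-2\zeta-9(k-1)\zeta.
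\end{equation}
A single-index window $\{h\}$ contributes a factor of at least $1-p_h$ to these products. Any other window $W$ has $p(W)\le\sigma$, and contributes at least
\[
1-p(W)\ge\prod_{h\in W}(1-p_h)-\sigma\,p(W).
\]
The nodes preceding $A$ within its own window contribute at least $1-\sigma$. Consequently, $Q_A\ge q_h-\sigma(\Lambda+1)$ for $e_h\in A$, and $Q_{\rm end}\ge q_{R+1}-\sigma\Lambda$.

Replacing the $Q$'s in~\eqref{eq:nominal} by the corresponding $q$'s thus costs at most $2\sigma(\Lambda+1)^2\le32\zeta^2\le\zeta$. The deleted indices contribute at most $4\zeta$ to~\eqref{eq:path}. The total loss is at most $(2+2+1+4)\zeta+9(k-1)\zeta=9k\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $N=N_\kappa$. By Lemmas~\ref{lem:few} and~\ref{lem:small}, some plan $\mathcal P$ with root budget $1$, rank at most $\kappa$ and at most $N$ nodes has nominal value at least $OPT-24\eps$. We enumerate its shape and thresholds, for which there are polynomially many choices. These determine all the budgets $b_u$.

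An \emph{assignment} places offers at nodes, respecting the bound on $t_e$ at each node and using distinct agents along each root-to-leaf path. Put $\xi=\zeta/N$. The \emph{signature} of an assignment records, for each node $u$,
\[
|A_u|,\qquad\sum_{e\in A_u}\Big\lfloor\frac{np_e}\xi\Big\rfloor,\qquad\sum_{e\in A_u}\Big\lfloor\frac{nv_e}\xi\Big\rfloor,\qquad\text{and, if }b_u>0,\quad\sum_{e\in A_u}\Big\lfloor\frac{np_et_e}{\xi b_u}\Big\rfloor.
\]
These are at most $4N$ integers, each at most $n^2/\xi$. Signatures add over agents, the constraints on an assignment apply to each agent separately, and each agent has at most $(\ell+1)^N$ placements. A dynamic program over the agents therefore finds one assignment for every attainable signature in polynomial time. Among those that are loose plans, we return one of largest nominal value.

Consider the stored assignment with the signature of $\mathcal P$. At each node it has the same number of offers as $\mathcal P$. Its values of $p(A_u)$ and $v(A_u)$ differ from those of $\mathcal P$ by at most $\xi$, and its value of $\mu(A_u)$ by at most $\xi b_u$. It is therefore a loose plan. Since $0\le F\le2$, the recursion for $F$ shows that the two nominal values differ by at most $3N\xi\le\eps$. By Lemma~\ref{lem:run}, the returned policy has value at least
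\[
(1-8\eps)(OPT-25\eps)\ge OPT-33\eps\ge(1-99\eps)OPT.\qedhere
\]
\end{proof}

\subsection{Computational Hardness}\label{sec:hard}

A third outcome lets a contract require a large reserve of budget that is almost never paid. This reserve acts as a deadline, and allows contracts to encode scheduling problems.

\begin{theorem}\label{thm:hard}
For $m=3$ and $\ell=7$, it is NP-hard to approximate $OPT$ within any constant factor $\alpha>\frac{10}{11}$. For $m=3$ and $\ell=5$, there is no PTAS unless $P=NP$.
\end{theorem}

In \emph{weighted job interval selection}, each job $i\in[n]$ has a weight $w_i>0$ and a nonempty list of half-open intervals. A \emph{schedule} selects pairwise disjoint intervals, at most one per job. The goal is to maximize the total weight of the scheduled jobs.

\begin{lemma}\label{lem:reduction}
Consider an interval selection instance with optimum $W^*$ and at most $k$ intervals per job, and let $\eps\in(0,1)$. One can construct in polynomial time a contract instance with $m=3$ and $\ell=2k+1$ such that $OPT\ge(1-\eps)W^*$. Moreover, any deterministic policy of value $U$ yields in polynomial time a schedule of weight at least $U-\eps W^*$.
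\end{lemma}
\begin{proof}
Relabel the endpoints as $1,\dots,T$, where $T\le2nk$. Discard duplicate intervals of a job, and any interval containing another of the same job. Each job then has intervals $[s_h,f_h)$ with both $s_h$ and $f_h$ strictly increasing in $h$. Put
\[
D_u=4^{u-T-1},\qquad M=\frac4{D_1},\qquad\beta=\frac{\eps}{n^2(k+1)M}.
\]
Each job becomes an agent. For its $h$-th interval, let $x_h=D_{f_h}$ and $z_h=1-2D_{s_h}$. Also let $\rho_h=\beta(k+1-h)M$. The agent has an idle action $I_0$, and two actions $I_h$ and $W_h$ for each interval, as specified below. We add copies of $I_0$ if needed to reach $2k+1$ actions.
\begin{center}
\begin{tabular}{l|ccc|c}
 & $o_1$ & $o_2$ & $o_3$ & $c$\\ \hline
Action $I_h$ & $\rho_h$ & $1-\rho_h$ & $0$ & $\beta M(x_1+\dots+x_h)$\\
Action $W_h$ & $\rho_h-\beta$ & $1-\rho_h$ & $\beta$ & $\beta M(x_1+\dots+x_h)+\beta z_h$\\ \hline
$r_j$ & $0$ & $0$ & $w_i/\beta$ &
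\end{tabular}
\end{center}
Only $I_0$ has zero cost. Each $I_h$ has value $0$, and each $W_h$ has value $w_i$. Every action produces $o_2$ with probability at least $1-\eps/n^2$. Under any policy, all outcomes are therefore $o_2$ with probability at least $1-\eps/n$.

Under a contract $t$, the agent's utilities satisfy
\begin{equation}\label{eq:util}
\mathrm{ut}(I_h)-\mathrm{ut}(I_{h-1})=\beta M(t_2-t_1-x_h),\qquad \mathrm{ut}(W_h)-\mathrm{ut}(I_h)=\beta(t_3-t_1-z_h).
\end{equation}

\emph{From schedules to policies.}
The contract $(0,x_h,z_h)$ incentivizes $W_h$. Indeed, by~\eqref{eq:util}, $I_h$ is a best idle action and ties with $W_h$. For $g<h$, action $W_g$ is worse than $I_g$, since $z_g>z_h$. For $g>h$, the utility of $W_g$ exceeds that of $I_h$ by at most $\beta-\beta M(x_{h+1}-x_h)\le0$.

Offer these contracts for the intervals of an optimal schedule from left to right, stopping at the first outcome other than $o_2$. Before an interval $[s_h,f_h)$, at most $\sum_{u\le s_h}D_u<2D_{s_h}$ has been spent. The remaining budget is thus at least $z_h\ge x_h$, so the contract is affordable. This gives $OPT\ge(1-\eps)W^*$.

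\emph{From policies to schedules.}
Suppose an affordable contract incentivizes $W_h$. Comparing with $I_h$ in~\eqref{eq:util} gives $t_3\ge z_h$. Comparing with $I_{h-1}$, and using $t_3\le1$, gives $t_2\ge x_h-1/M\ge\frac34D_{f_h}$.

Run the given policy with every outcome set to $o_2$, and select the intervals whose actions $W_h$ it incentivizes. If $[s,f)$ is selected before $[s',f')$, affordability of the later offer requires $\frac34D_f\le2D_{s'}$. This implies $s'\ge f$, so the intervals form a schedule. The policy leaves this path with probability at most $\eps/n$, and its offers always have total value at most $\sum_iw_i\le nW^*$. Hence $U$ exceeds the weight of the schedule by at most $\eps W^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Spieksma~\cite{Spi} proved that interval selection with unit weights and two intervals per job has no PTAS unless $P=NP$. Together with Lemma~\ref{lem:reduction}, this proves the second assertion.

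For the first, we use H\aa stad's theorem~\cite{Has}. Consider systems of $N$ linear equations modulo $2$, each in exactly three distinct variables. For every $\eta>0$, it is NP-hard to distinguish systems in which $(1-\eta)N$ equations can be satisfied from those in which at most $(\frac12+\eta)N$ can.

Replace each equation by four clauses, one excluding each violating assignment. For every variable $x$ and bit $b$, create a separate segment of the line, containing one unit slot for each clause with the literal ``$x=b$''. There are two kinds of jobs.
\begin{itemize}
\item A clause has weight $1$, and its intervals are its three slots.
\item A variable appearing in $d$ equations has weight $d/2$, and its intervals are its two segments. Occupying the segment of ``$x=b$'' represents setting $x=1-b$.
\end{itemize}
The total weight is $\frac{11}2N$. An assignment gives a schedule that omits exactly one clause per violated equation. In the first case, therefore, $W^*\ge(\frac{11}2-\eta)N$.

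In the second case, fix any schedule. Let $N_1$ equations contain an unscheduled variable, and let $N_2$ of the other equations be violated by the partial assignment that the schedule represents. The schedule omits variable weight at least $N_1/2$ and clause weight at least $N_2$. Completing the assignment at random violates $N_1/2+N_2$ equations in expectation, so $N_1/2+N_2\ge(\frac12-\eta)N$. Thus $W^*\le(5+\eta)N$.

Apply Lemma~\ref{lem:reduction} with $k=3$. It gives $(1-\eps)W^*\le OPT\le(1+\eps)W^*$, and choosing $\eta$ and $\eps$ small enough completes the proof.
\end{proof}

Adding outcomes of probability zero, or duplicating actions, extends these bounds to larger $m$ and $\ell$. Combining Theorems~\ref{thm:ptas} and~\ref{thm:hard} with Lemma~\ref{lem:reduction} gives the following.

\begin{corollary}\label{cor:dichotomy}
Fix $m\ge2$, and let the numbers of agents and actions be arbitrary. Unless $P=NP$, there is a PTAS if and only if $m=2$. For $m\ge3$, a polynomial-time $\alpha$-approximation yields a polynomial-time $(\alpha-\eps)$-approximation for weighted job interval selection, for every fixed $\eps>0$.
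\end{corollary}

\begin{thebibliography}{99}\small
\bibitem{AGTW} A. Armbruster, F. Grandoni, A. Tinguely, A. Wiese. Improved approximation algorithms for non-preemptive throughput maximization. arXiv:2603.29451, 2026.
\bibitem{BBCEPT} Z. Barak, A. Berlin, I.~R. Cohen, A. Eden, O. Porat, I. Talgam-Cohen. Pandora's knapsack via simple policies. arXiv:2509.05956.
\bibitem{BT} Z. Barak, I. Talgam-Cohen. Stochastic knapsack: semi-adaptivity gaps and improved approximation. arXiv:2602.24042, 2026.
\bibitem{BBFNS} A. Bar-Noy, R. Bar-Yehuda, A. Freund, J. Naor, B. Schieber. A unified approach to approximating resource allocation and scheduling. \emph{J. ACM} 48(5), 2001.
\bibitem{BD} P. Berman, B. DasGupta. Multi-phase algorithms for throughput maximization for real-time scheduling. \emph{J. Comb. Optim.} 4(3), 2000.
\bibitem{BGK} A. Bhalgat, A. Goel, S. Khanna. Improved approximation results for stochastic knapsack problems. SODA, 2011.
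\bibitem{CG} D. Chakrabarty, G. Goel. On the approximability of budgeted allocations and improved lower bounds for submodular welfare maximization and GAP. \emph{SIAM J. Comput.} 39(6), 2010.
\bibitem{COR} J. Chuzhoy, R. Ostrovsky, Y. Rabani. Approximation algorithms for the job interval selection problem and related scheduling problems. \emph{Math. Oper. Res.} 31(4), 2006.
\bibitem{DGV} B.~C. Dean, M.~X. Goemans, J. Vondr\'ak. Approximating the stochastic knapsack problem: the benefit of adaptivity. \emph{Math. Oper. Res.} 33(4), 2008.
\bibitem{FGRT} M. Feldman, V. Gkatzelis, S. Rosner, I. Talgam-Cohen. Sequential contract design for budgeted crowdsourcing. arXiv:2611.25988, 2026.
\bibitem{FLX} H. Fu, J. Li, P. Xu. A PTAS for a class of stochastic dynamic programs. ICALP, 2018.
\bibitem{GKMR} A. Gupta, R. Krishnaswamy, M. Molinaro, R. Ravi. Approximation algorithms for correlated knapsacks and non-martingale bandits. FOCS, 2011.
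\bibitem{Has} J. H\aa stad. Some optimal inapproximability results. \emph{J. ACM} 48(4), 2001.
\bibitem{LY} J. Li, W. Yuan. Stochastic combinatorial optimization via Poisson approximation. STOC, 2013.
\bibitem{Ma} W. Ma. Improvements and generalizations of stochastic knapsack and Markovian bandits approximation algorithms. \emph{Math. Oper. Res.} 43(3), 2018.
\bibitem{Spi} F.~C.~R. Spieksma. On the approximability of an interval scheduling problem. \emph{J. Scheduling} 2(5), 1999.
\bibitem{TX} W. Tong, Y. Xu. Coordinating boundaries: improved approximation algorithms for unweighted non-preemptive throughput maximization. arXiv:2610.34656, 2026.
\end{thebibliography}
\end{document}
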